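\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}
\begin{document}

\title{\bf The maximal number of spectral singularities of a one-dimensional non-Hermitian (complex) potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many spectral singularities (SS) a complex potential of given range and strength can support. If $V$ vanishes outside an interval of length $L$ and $|V|\le M/L^2$, the largest number of SS in $T(k)$ and $T(-k)$ together is $(1+o(1))M/(\pi\log M)$ as $M\to\infty$. The maximum is asymptotically reached with all SS in $T(k)$, and the law is unchanged if eigenvalues and multiplicities are included in the count. It also holds when the strength is measured in $L^p$ with $p\ge2$, while for $1<p<2$ it acquires the factor $p/(2p-2)$. For bounded PT-symmetric potentials, whose SS are shared by $T(k)$ and $T(-k)$, the largest number of singular energies lies asymptotically between $2-\pi^2/6\approx0.355$ and $3/8$ times $M/(\pi\log M)$.
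\end{abstract}

\maketitle

A real scattering potential never transmits more than it receives. A complex one may amplify, and its transmitivity $T(k)$ can be infinite at a real energy $E=k^2$. Such an energy is a spectral singularity (SS). It describes a laser at threshold [1], and an SS of the time-reversed transmitivity $T(-k)$ describes a coherent perfect absorber [2]. In a PT-symmetric potential [3] the two occur together [2].

The present work finds the largest number of SS compatible with a given range and strength of the potential.

Ahmed [4] found a complex Scarf II potential with two SS, which has a single SS in its PT-symmetric case. He conjectured that $T(-k)=T(k)$ for PT-symmetric potentials, and asked whether more than two SS (more than one, under PT-symmetry) can occur. The conjecture was proved in [5]. Potentials with two or three prescribed SS were designed in [6,7], and [6] indicates how $N$ delta functions can produce $N$ of them. These constructions do not say how strong a potential with $N$ SS has to be.

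Upper bounds come from the counting of eigenvalues [8,9]. For a potential of range $L$, Korotyaev [9] showed that eigenvalues and SS together number at most $C_1+C_2L\|V\|_1$. For one particular family, the barrier $i\gamma$ of length $L$ on a fixed compactly supported background on the half-line, Stepanenko [10] obtained $O(M/\log M)$ eigenvalues, where $M=\gamma L^2$ and $L\to\infty$. Cuenin [11] showed that the pure barrier has this order of eigenvalues. We know of no earlier result giving the sharp constant for a class of potentials, or a matching number of zeros lying exactly on the real axis.

Consider $-\psi''+V\psi=k^2\psi$ with $V=0$ outside $[0,L]$. Rescaling $x$ preserves $L^{2-1/p}\|V\|_p$, so we take $L=1$. The solution equal to $e^{-ikx}$ for $x\le0$ equals $a(k)e^{-ikx}+b(k)e^{ikx}$ for $x\ge1$. The function $ka(k)$ is entire and $T(k)=|a(k)|^{-2}$. Let $N_+$ and $N_-$ be the numbers of distinct positive and negative zeros of $a$, that is, of SS in $T(k)$ and in $T(-k)$. Let $Z_\pm\ge N_\pm$ count, with multiplicity, all zeros $k\ne0$ with $\Imag k\ge0$ and $\pm\Real k\ge0$. This count includes the eigenvalues. Conjugating $V$ replaces $a(k)$ by $\overline{a(-\bar k)}$, and reflecting $V$ does not change $a$. Hence conjugation exchanges the signs $\pm$, and $N_+=N_-$, $Z_+=Z_-$ when $V$ is PT-symmetric, $\overline{V(1-x)}=V(x)$.

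Fix $1<p\le\infty$, let $1/p+1/p'=1$, and put
\begin{equation}
\nu=\min\Big(\frac12,\frac1{p'}\Big),\qquad K=\frac{M}{\log M},\qquad G_\pm=\int_0^1(\Imag V)_\pm\,dx .
\end{equation}
Here $G_+$ is the total gain and $G_-$ is the total loss. In this Letter we prove three statements, all for $M\to\infty$. First, uniformly over complex potentials with $\|V\|_p\le M$,
\begin{equation}\label{gain}
Z_\pm\le\frac{G_\pm}{2\pi\nu\log M}+o(K).
\end{equation}
Second, with suprema taken over the same class,
\begin{equation}\label{main}
\sup N_+\sim\sup\,(N_++N_-)\sim\sup\,(Z_++Z_-)\sim\frac{1}{2\pi\nu}\,\frac{M}{\log M}.
\end{equation}
Third, with suprema taken over PT-symmetric potentials with $|V|\le M$,
\begin{equation}\label{pt}
\Big(2-\frac{\pi^2}{6}-o(1)\Big)\frac K\pi\le\sup N_+\le\sup Z_+\le\Big(\frac38+o(1)\Big)\frac K\pi .
\end{equation}

The following picture, which is not used as an argument, explains (\ref{main}). The modes of a cavity of unit length are spaced by $\pi$. A round trip amplifies a wave by at most $e^{M/k}$. A mirror of strength $M$ that works on a band of width about $K$ reflects an amplitude of about $M^{-\nu}$ at best. Lasing thus requires $e^{M/k}M^{-2\nu}\ge1$, or $k\le K/(2\nu)$.

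The upper bounds are proved in parts 1--4 below and the lower bounds in parts 5--9. Throughout, $M$ is large, $C$ and $c$ are positive constants independent of $V$ and $M$, and
\[
K_0=M/\log^2M,\qquad X=M^{3/4},\qquad Y=M^{1/4}.
\]

\bigskip\noindent
{\bf (1) Estimates for the inverse transmission amplitude:}
Let $k=\xi-i\eta$, $v=V/(2ik)$ and $\Phi=\int_0^xv$. Write the solution defining $a$ as $\psi=Ae^{ikx}+Be^{-ikx}$, with $\psi'=ik(Ae^{ikx}-Be^{-ikx})$. Then $\alpha=Ae^{2\eta x+\Phi}$ and $\beta=Be^{\Phi}$ satisfy
\begin{equation}\label{sys}
\alpha'=\theta\alpha+ve^{-2i\xi x}\beta,\qquad \beta'=-ve^{2i\xi x}\alpha,\qquad \theta=2\eta+2v,
\end{equation}
with $\alpha(0)=0$ and $\beta(0)=1$. The function $D(k)=\beta(1)=a(k)e^{\Phi(1)}$ is holomorphic for $k\ne0$ and has the same zeros as $a$. Since $\|V\|_1\le M$, Gronwall's inequality gives
\begin{equation}\label{crude}
\log|D|,\ \log|a|\le2\eta_++2M/|k| .
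\end{equation}

By (\ref{sys}), $\alpha(x)=\int_0^xv(y)e^{-2i\xi y}\beta(y)\exp(\int_y^x\theta)\,dy$, and H\"older's inequality gives
\[
\Real\int_y^x\theta\le2\eta(x-y)+\frac M{|k|}(x-y)^{1/p'} .
\]
If $\Imag k\ge0$ and $|k|\ge2M$, it follows that $\sup|\beta-1|\le(e^{1/2}/16)\sup|\beta|$, so $D\ne0$. If $\Imag k\ge Y/2$ and $|k|\ge K_0/2$, the last display is at most $1-|\eta|(x-y)$. Then $|\alpha|\le C(M/|k|)Y^{-1/p'}\sup|\beta|$, and therefore
\begin{equation}\label{top}
|D(k)-1|\le M^{-c}\qquad(\Imag k\ge Y/2,\ |k|\ge K_0/2).
\end{equation}

Below the real axis we use the oscillation in (\ref{sys}). Let $\xi\ge K_0$ and $1\le\eta\le\log^3M$. Put
\[
P=\int_0^xve^{-2i\xi y}dy,\qquad Q=\int_0^xve^{2i\xi y}dy,\qquad \rho=\sup_x\max(|P|,|Q|).
\]
Also put $\mu=|\theta|+|v|$ and $\Lambda=\log^3M$, so that $\int_0^1\mu\le C\Lambda$. Suppose that $\rho\Lambda=o(1)$. The functions $\alpha_1=\alpha-P\beta$ and $\beta_1=\beta+Q\alpha_1$ satisfy
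\[
\alpha_1'=\theta\alpha_1+P(\theta\beta+Q'\alpha),\qquad \beta_1'=Q\alpha_1'-PQ'\beta .
\]
Hence $|\alpha_1'-\theta\alpha_1|+|\beta_1'|\le C\rho\mu(|\alpha_1|+|\beta_1|)$. With $W_0(x)=\int_0^x(\Real\theta)_+$, Gronwall's inequality gives $|\alpha_1|+|\beta_1|\le Ce^{W_0(x)}$. Variation of constants then improves this to $|\alpha_1|\le C\rho\Lambda e^{W_0(x)}$. Inserting this bound in $\sup|\beta_1-1|\le C\rho\Lambda(\sup|\alpha_1|+\sup|\beta_1|)$, we get
\begin{equation}\label{fine}
|D-1|\le C\rho\Lambda+C(\rho\Lambda)^2e^{W},\qquad W=\int_0^1\Big(2\eta+\frac{\Imag V}{\xi}\Big)_+dx .
\end{equation}
Here we used $W_0(1)=W+O(M\eta/\xi^2)=W+o(1)$.

To bound $\rho$ we use the Menshov--Paley--Zygmund theorem (see [12]). It states that, for $1<p_1<2$, the function $V^*(\xi)=\sup_x|\int_0^xVe^{2i\xi y}dy|$ satisfies $\|V^*\|_{p_1'}\le C\|V\|_{p_1}$. Fix $0<\sigma<\nu$, and choose $\sigma_1$ and $p_1$ with $\sigma<\sigma_1<1/p_1'<\nu$. Then $p_1<\min(2,p)$, so $\|V\|_{p_1}\le M$. By Chebyshev's inequality, $V^*(\pm\xi)\le M^{1-\sigma_1}$ outside a set of $\xi$ of measure $O(M^{\sigma_1p_1'})=O(M^{1-c})$. Outside this set $\rho\Lambda=o(M^{-\sigma})$, and (\ref{fine}) gives
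\begin{equation}\label{good}
\log|D(\xi-i\eta)|\le M^{-\sigma}+\log\big(1+M^{-2\sigma}e^{W}\big).
\end{equation}

\bigskip\noindent
{\bf (2) Counting the zeros:}
Let $Z[\xi_1,\xi_2]$ count the zeros with $\Imag k\ge0$ and $\xi_1\le\Real k\le\xi_2$. We show that, for $K_0\le\xi_1\le\xi_2\le2M$ and $1\le\eta\le\log^3M$,
\begin{equation}\label{count}
2\pi\eta\,Z[\xi_1,\xi_2]\le\int_{\xi_1}^{\xi_2}\log\big(1+M^{-2\sigma}e^{W}\big)\,d\xi+O(M^{1-c}).
\end{equation}
We use the weight that Selberg introduced for counting zeros of the zeta function [13]. Let $\xi_0\in[\xi_1-X,\xi_2+X]$ and $\omega=\pi/(2X)$. On the rectangle $|\Real k-\xi_0|\le X$, $-\eta\le\Imag k\le Y$, the function
\[
\varphi=\omega^{-1}\cos[\omega(\Real k-\xi_0)]\,\sinh[\omega(\Imag k+\eta)]
\]
is harmonic and non-negative. It vanishes on the bottom and on the vertical sides. Green's identity reads
\[
2\pi\sum_{D(k_j)=0}\varphi(k_j)=\oint\big(\varphi\,\partial_n\log|D|-\log|D|\,\partial_n\varphi\big),
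\]
where zeros on the boundary are handled by continuity.

The bottom contributes $\int\log|D(\xi-i\eta)|\cos[\omega(\xi-\xi_0)]\,d\xi$. On the vertical sides $0\le-\partial_n\varphi\le C\omega Y$, so by (\ref{crude}) they contribute at most $C\omega Y^2\log^3M\le1$. On the top, (\ref{top}) and Cauchy's estimate show that $\log|D|$ is $O(M^{-c})$ and its gradient is $O(M^{-c}/Y)$. The top therefore contributes $O(XM^{-c})$.

By (\ref{top}), every zero counted by $Z[\xi_1,\xi_2]$ lies below height $Y$. When it lies in the rectangle, $\varphi(k_j)\ge\eta\cos[\omega(\Real k_j-\xi_0)]$. Integrating over $\xi_0$ and dividing by $2/\omega$, we get
\[
2\pi\eta\,Z[\xi_1,\xi_2]\le\int_{\xi_1-2X}^{\xi_2+2X}\log^+|D(\xi-i\eta)|\,d\xi+O(M^{1-c}).
\]
We use (\ref{crude}) on the two end intervals and on the exceptional set, and (\ref{good}) elsewhere. This proves (\ref{count}).

The zeros with $\Imag k\ge0$ and $|\Real k|\le K_0$ lie in $|k-iK_0|\le3K_0$, by (\ref{top}). The entire function $ka(k)$ is at most $e^{CK_0}$ in modulus on $|k|\le10K_0$, by (\ref{crude}) and the maximum principle. At $iK_0$ its modulus is at least $e^{-\log^2M}$, by (\ref{top}). Jensen's formula shows that these zeros number $O(K_0)=o(K)$.

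\bigskip\noindent
{\bf (3) Upper bound (general non-Hermiticity):}
We have $W\le2\eta+G_+/\xi$. Fix $0<\sigma'<\sigma$ and put $\xi_*=\max\{K_0,\,G_+/(2\sigma'\log M)\}$. On $[\xi_*,2M]$ take $\eta=1$. The integrand of (\ref{count}) is then $O(M^{-2(\sigma-\sigma')})$, so $Z[\xi_*,2M]=o(K)$.

On $[K_0,\xi_*]$ take $\eta=\log^3M$. The integrand is at most $2\eta+\log^2M+1$, so $Z[K_0,\xi_*]\le\xi_*/\pi+o(K)$. Letting $\sigma'\uparrow\nu$ gives (\ref{gain}) for $Z_+$, and conjugation gives it for $Z_-$. Since $G_++G_-\le M$, the upper bound in (\ref{main}) follows.

\bigskip\noindent
{\bf (4) Upper bound (complex PT-symmetry):}
Now $p=\infty$, $\nu=1/2$ and $\int\Imag V=0$, so $G_+\le M/2$. By parts 2 and 3, only $o(K)$ of the zeros have $\Real k$ outside $[K_0,K/(4\sigma')]$. Take $\sigma'>1/4$ and split this interval into a fixed number of equal pieces.

On a piece $[\xi_1,\xi_2]$ choose $\eta=M/(2\xi_1)$. Then $2\eta+\Imag V/\xi\ge0$ everywhere, and so $W=2\eta$. The integrand of (\ref{count}) is at most $2\eta(1-2\sigma\xi_1/K)+\log2$. Since $\eta\to\infty$,
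\[
Z[\xi_1,\xi_2]\le\frac{\xi_2-\xi_1}{\pi}\Big(1-\frac{2\sigma\xi_1}{K}\Big)+o(K).
\]
Refining the partition and letting $\sigma'\uparrow1/2$, we obtain
\[
\limsup_{M\to\infty}\frac{\sup Z_+}{K}\le\frac1\pi\int_0^{1/2}(1-\kappa)\,d\kappa=\frac3{8\pi}.
\]

\bigskip\noindent
{\bf (5) A smooth amplifying background:}
We turn to the lower bounds. The potential will consist of a smooth background, a few thin mirrors and a very small correction. Fix an integer $m_0\ge2$, needed only in the PT-symmetric case. Then fix $\epsilon>0$, small in terms of $\nu$ and $m_0$, and put $x_0=\epsilon$ and $\ell=1-2\epsilon$.

The background is $V_0=iMg$, where $g\in C_c^\infty(x_0,1-x_0)$ is real, independent of $M$, and $|g|\le1-\epsilon$. Let $H(x)=\int_{1/2}^xg$. For $\epsilon K/2\le\Real k\le2K/\nu$ and $|\Imag k|\le K$ we use the phase-integral iteration [14]
\[
q_0=k,\qquad q_{j+1}=\big[k^2-V_0+q_j^{1/2}(q_j^{-1/2})''\big]^{1/2},
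\]
with the root close to $k$. By induction, $q_{j+1}-q_j=O(MK^{-1-2j})$ together with all $x$-derivatives, since each step costs two derivatives and gains a factor $K^{-2}$. Fix $J\ge1$ and put $q=q_J$. Then $q=k-V_0/(2k)+O(M^2/K^3)$, and $q=k$ on any interval where $g=0$. The functions
\[
e_\pm(x,k)=(k/q)^{1/2}\exp\Big(\pm i\int_{1/2}^xq\Big)
\]
are holomorphic in $k$ and have Wronskian $e_-e_+'-e_-'e_+=2ik$. They solve the Schr\"odinger equation exactly for the potential $V_0+q_{J+1}^2-q_J^2=V_0+O(MK^{-2J})$. Moreover,
\begin{equation}\label{tau}
e_\pm^2=e^{\pm2ik(x-1/2)}\,e^{\pm MH(x)/k}\,\big(1+O(M^{-3/4})\big).
\end{equation}
We write $\tau(x,k)=e_+^2e^{-2ik(x-1/2)}$. For real $k$, the $j$-th $x$-derivative of $e_\pm e^{\mp ikx}$ is $O(M^C\log^jM)$, with $C$ independent of $j$ and $J$.

We call a quantity \emph{tempered} if it is $O(M^C)$ with $C$ independent of $J$. We call it \emph{negligible} if, for any given $n$, it is $O(M^{-n})$ once $J$ is fixed large enough. For real $k$ write $(\psi,\psi')=A(e_+,e_+')+B(e_-,e_-')$. By variation of constants, the transfer matrix of $(A,B)$ across any interval where $V=V_0$ is the identity up to a negligible error. If $V_0$ is PT-symmetric and $k$ is real, then $e_\pm(1-x,k)=\overline{e_\pm(x,k)}$.

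For any $V$ supported in $[0,1]$, let $\psi_-$ be the solution equal to $e_-$ for $x\le0$, and $\psi_+$ the solution equal to $e_+$ for $x\ge1$. The coefficient of $e_-$ in $\psi_-$ for $x\ge1$ is
\[
f(k;V)=a(k)\exp\Big(i\int_0^1(q-k)\Big).
\]
By (\ref{crude}), $f$ is tempered for $|\Imag k|\le1$ and $\|V\|_1\le2M$. The Wronskian of $\psi_-$ and $\psi_+$ is $2ikf$, so the first variation of $f$ is
\begin{equation}\label{var}
\delta f=-\frac1{2ik}\int\delta V\,\psi_-\psi_+\,dx .
\end{equation}

\bigskip\noindent
{\bf (6) Thin one-way mirrors:}
Potentials with a one-sided Fourier spectrum are known to reflect from one side only [15], and such potentials have been used as building blocks at a single wavenumber [16]. We need them on a wide band and with a sharp bound on their size.

Put $w=M^{2\epsilon}$ if $p\ge2$ and $w=M^{1-\epsilon}$ if $p<2$. Let $d=M^\epsilon/w$. Then $d\to0$, $Kd\ge1$ and $w\le K/\log M$. The Rudin--Shapiro signs $\varepsilon_j=\pm1$ satisfy $|\sum_{j=1}^n\varepsilon_je^{ijt}|\le5\sqrt n$ for all $n$ and all real $t$ [17]. Choose a real $\vartheta\in C_c^\infty(0,1)$ equal to $1$ on $[\epsilon,1-\epsilon]$, and set
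\[
s(k)=\sum_{j\ge1}\varepsilon_j\,\vartheta(k/w-j).
\]
These signs keep the mirrors shallow, and they cancel on a round trip wherever $s^2=1$. Call a smooth function $F$ \emph{admissible} if it is supported in $[\epsilon K,K/\nu]$ and
\begin{equation}\label{adm}
|F^{(j)}|\le C_j\,M^{-\nu-3\epsilon}\,(\log M/K)^j,\qquad j=0,1,2,\dots
\end{equation}

\emph{Mirror lemma. For admissible $F$ there is a bounded potential $U$, supported in $[-d,d]$, with $\|U\|_p=O(M^{1-\epsilon})$ and the following property. For $k>0$, its transfer matrix on the coefficients of $Ae^{ikx}+Be^{-ikx}$ is $(A,B)\mapsto(A,\,B+sFA)$ up to a negligible error. If $F$ is purely imaginary, then $\overline{U(-x)}=U(x)$.}

To prove it, let $h_0(x)=\pi^{-1}\int sF\,e^{-2ikx}dk$, that is,
\[
h_0(x)=\frac w\pi\int_0^1\vartheta(y)e^{-2iwyx}\sum_j\varepsilon_je^{-2iwjx}F(wj+wy)\,dy .
\]
The sum has $O(K/w)$ terms. Summation by parts gives $|h_0|\le C\sqrt{Kw}\int|F'|$, and the same argument applies to $h_0'$ with $kF$ in place of $F$. Integration by parts gives $|h_0(x)|\le C_jK(w|x|)^{-j}$ for every $j$.

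Let $h$ be $h_0$ multiplied by a fixed real, even, smooth cutoff in $x/d$, which equals $1$ for $|x|\le d/2$ and $0$ for $|x|\ge d$. Then $h-h_0$ is negligible in $L^1$ and in $L^2$. On the Banach space of Lipschitz functions vanishing outside $[-d,d]$, use the norm $\|u\|_*=d\|u\|_\infty+(d/K)\|u'\|_\infty$. The bounds above give
\begin{equation}\label{hnorm}
\|h\|_*\le Cd\sqrt{Kw}\;M^{-\nu-3\epsilon}\log M=o(1).
\end{equation}

We seek $U$ in the Miura form $U=u'+u^2$ [18], with $u$ in this space. If $A'=ue^{-2ikx}B$ and $B'=ue^{2ikx}A$, then $Ae^{ikx}+Be^{-ikx}$ solves the Schr\"odinger equation for $U$. Iterating this system gives the transfer matrix
\[
\begin{pmatrix}\hat a(-k)&\hat b(-k)\\ \hat b(k)&\hat a(k)\end{pmatrix},\qquad \hat a(k)\hat a(-k)=1+\hat b(k)\hat b(-k),
\]
where
\[
\hat b(k)=\sum_{n\ \mathrm{odd}}\ \int_{x_1<\dots<x_n}u(x_1)\cdots u(x_n)\,e^{2ik(x_1-x_2+\dots+x_n)}\,dx_1\cdots dx_n .
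\]
The function $\hat a-1$ is the same sum over even $n\ge2$, with exponent $2ik(-x_1+x_2-\dots+x_n)$.

Write the $n$-th term of $\hat b$ as $\int h_n(u,\dots,u)(x)\,e^{2ikx}dx$, where $h_n$ is $n$-linear. The alternating sum $x$ lies between $x_1$ and $x_n$, so $h_n$ vanishes outside $[-d,d]$. Eliminating any one variable $x_j$ gives
\[
\|h_n(u_1,\dots,u_n)\|_\infty\le\|u_j\|_\infty\prod_{i\ne j}\|u_i\|_1 .
\]
Since $n$ is odd, $h_n$ commutes with translations, so its derivative obeys the Leibniz rule. Hence $\|h_n(u_1,\dots,u_n)\|_*\le n2^{n-1}\prod_i\|u_i\|_*$. By (\ref{hnorm}) and the contraction principle, the equation $u+h_3(u,u,u)+h_5(u,\dots,u)+\dots=h$ has a unique small solution, and $\|u\|_*\le2\|h\|_*$. For this $u$, the difference $\hat b-sF$ is negligible on the real line, both uniformly and in $L^2$.

Since $F(k)F(-k)=0$, the integral $\int|\hat b(k)\hat b(-k)|\,dk$ is negligible. The inverse transform of $\hat b(k)\hat b(-k)$ is supported in $[-2d,2d]$, so its $L^1$ norm is negligible too. Next, $\hat a-1$ is the transform of a function on $[0,\infty)$ whose $L^1$ norm is at most $\cosh\|u\|_1-1=o(1)$. The logarithmic series therefore gives $\log\hat a=\int_0^\infty\phi(x)e^{2ikx}dx$ with $\phi\in L^1$. The identity
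\[
\log\hat a(k)+\log\hat a(-k)=\log[1+\hat b(k)\hat b(-k)]
\]
has the transform of $\phi(|x|)$ on its left. Expanding its right side shows that $\|\phi\|_1$ is negligible. So $\hat a-1$ is negligible, and the transfer matrix is as claimed.

For both choices of $w$ we have $w^{1/2-1/p}\le M^{\nu-1/2+\epsilon}$. Thus (\ref{hnorm}) gives
\[
\|U\|_p\le CKd^{1/p-1}\|h\|_*\le CM^{3/2-\nu-2\epsilon}\,w^{1/2-1/p}\le CM^{1-\epsilon}.
\]
Finally, if $F$ is purely imaginary then $h(x)=-\overline{h(-x)}$. Each $h_n$ commutes with this symmetry, so by uniqueness $u$ has it as well. Then $\overline{U(-x)}=U(x)$, and the lemma is proved.

Now center a mirror at a point $y$ near which $g=0$, and use the basis $e_\pm$. It acts as
\[
(A,B)\mapsto(A,\,B+rA),\qquad r=sF\,e_+(y,k)^2 .
\]
We call this a forward mirror. The reflected potential built from $-F$ is a backward mirror, which acts as
\[
(A,B)\mapsto(A+rB,\,B),\qquad r=sF\,e_+(y,k)^{-2}.
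\]
On a PT-symmetric background, the PT-image of a mirror is a mirror of the same kind at $1-y$ with coefficient $-\bar r$. Indeed, its transfer matrix is the inverse of the complex conjugate of the original one.

Put $\Omega(k)=M^{-\nu-3\epsilon}e^{-MH(x_0)/k}$. Let $\zeta_0$ and $\zeta_y$ be fixed smooth real cutoffs in the variable $\kappa=k/K$, supported in $[\epsilon,1/\nu]$. We place a backward mirror at $x_0$ and forward mirrors at finitely many points $y>x_0$, with coefficients
\begin{equation}\label{coef}
r_0=-i\,\Omega\,s\,\zeta_0\,e^{ik\ell},\qquad r_y=\pm i\,\Omega^{-1}s\,\zeta_y\,e^{2ik(y-1/2)} .
\end{equation}
These correspond to $F=-i\zeta_0\Omega\,\tau(x_0,k)$ and $F=\pm i\zeta_y/[\Omega\,\tau(y,k)]$. By (\ref{tau}), $\Omega$ and $\tau$ change by bounded factors on complex discs of radius $K/\log M$. Cauchy's estimates therefore reduce (\ref{adm}) to its case $j=0$. This case always holds for the mirror at $x_0$. Since $e^{M/k}=M^{1/\kappa}$, it holds for the mirror at $y$ provided that
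\begin{equation}\label{thr}
(2\nu+6\epsilon)\,\kappa\le H(y)-H(x_0)\quad\mbox{on the support of }\zeta_y .
\end{equation}
Let $V_1$ be the sum of $V_0$ and the mirrors. Following $\psi_-$ from left to right, we find that for real $k$, up to a negligible error,
\begin{equation}\label{model}
f(k;V_1)=1+r_0\sum_yr_y=1\pm s^2\zeta_0\sum_y\zeta_y\,e^{2ik(y-x_0)} .
\end{equation}
In the next two parts, $\lambda=(1-4\epsilon)/(2\nu+6\epsilon)$ and $k_l=\pi l/\ell$.

\bigskip\noindent
{\bf (7) Approximate spectral singularities (general non-Hermiticity):}
Take $g\ge0$ with $\int g\ge1-4\epsilon$. Use one forward mirror, at $y=1-x_0$, with the lower sign in (\ref{coef}). Let $\zeta_0=\zeta_y$ be supported in $(\epsilon,\lambda)$ and equal to $1$ on $[2\epsilon,\lambda-\epsilon]$. Then (\ref{thr}) holds. Where $s^2=\zeta_0=1$, the right side of (\ref{model}) is
\[
f_0(k)=1-e^{2ik\ell}.
\]
Let $\mathcal L$ be the set of integers $l$ such that $s^2=\zeta_0=1$ on $[k_l-1,k_l+1]$. Then $f_0(k_l)=0$ for $l\in\mathcal L$. Since $w\to\infty$ and $w=o(K)$,
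\begin{equation}\label{n1}
|\mathcal L|\ge\Big(\frac1{2\pi\nu}-C\epsilon\Big)K ,
\end{equation}
with $C$ independent of $\epsilon$.

\bigskip\noindent
{\bf (8) Approximate spectral singularities (complex PT-symmetry):}
Here $p=\infty$. Consider the points $y_{j,m}=x_0+j\ell/m$ with $1\le j<m\le m_0$. For each $m$ they are symmetric about $1/2$. Choose $g(1-x)=-g(x)$, vanishing near all these points and close enough to $1-\epsilon$ in $L^1(x_0,1/2)$. Then $V_0$ is PT-symmetric and
\[
H(y_{j,m})-H(x_0)\ge(1-4\epsilon)/m .
\]
Let $\zeta^{(m)}$ be supported in $(\lambda/(m+1),\lambda/m)$ and equal to $1$ at distance at least $\epsilon$ from the ends of this interval. Put $\zeta_0=\sum_{m=2}^{m_0}\zeta^{(m)}$. Let $\zeta_y$ be the sum of the $\zeta^{(m)}$ over those $m$ for which $y$ is one of the points $y_{j,m}$. Then (\ref{thr}) holds.

Take the upper sign in (\ref{coef}), so that $r_{1-y}=-\overline{r_y}$. We build the mirrors at $x_0$ and at the points $y<1/2$, and add their PT-images. The mirror at $y=1/2$ is its own image, because $\tau(1/2,k)=1$ and so its $F$ is purely imaginary. Thus $V_1$ is PT-symmetric. The image of the mirror at $x_0$ is a backward mirror at $1-x_0$. It does not change $B$, so (\ref{model}) remains valid. Where $s^2=\zeta^{(m)}=1$, its right side is
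\[
f_0(k)=\sum_{j=0}^{m-1}e^{2ikj\ell/m}=\frac{1-e^{2ik\ell}}{1-e^{2ik\ell/m}} .
\]
Let $\mathcal L$ be the set of integers $l$ such that, for some $m$ not dividing $l$, we have $s^2=\zeta^{(m)}=1$ on $[k_l-1,k_l+1]$. For these $l$,
\begin{equation}\label{slope}
f_0(k_l)=0,\qquad f_0'(k_l)=\frac{-2i\ell}{1-e^{2\pi il/m}},\qquad \Imag f_0'(k_l)=-\ell .
\end{equation}
Their number satisfies
\begin{equation}\label{n2}
|\mathcal L|\ge\frac K\pi\Big[\sum_{m=2}^{m_0}\Big(1-\frac1m\Big)\frac1{m(m+1)}-C\epsilon\Big],
\end{equation}
with $C$ depending only on $m_0$. The terms of the sum equal $2/[m(m+1)]-1/m^2$, so it tends to $2-\pi^2/6$ as $m_0\to\infty$.

\bigskip\noindent
{\bf (9) Exact spectral singularities (both cases):}
So far $f(k_l;V_1)$ is only negligible. We now make almost all of these near-zeros into exact real zeros. Let $N=|\mathcal L|$. Choose a real $\chi\in C_c^\infty(x_0,1-x_0)$, even about $1/2$ and vanishing near the centers of the mirrors, such that $\ell^{-1}\int_{x_0}^{1-x_0}(1-\chi)^2\le\epsilon/2$. Consider
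\[
V=V_1+\ell^{-1}\chi(x)\sum_{j\in\mathcal L}z_j\,e_-(x,k_j)^2 .
\]
In the setting of part 8 we take the $z_j$ real, which keeps $V$ PT-symmetric.

For $V_1$, on the support of $\chi$, we have $\psi_-=r_0e_++B_-e_-$ and $\psi_+=e_++B_+e_-$ up to negligible errors. The coefficients $B_\pm$ are tempered and constant between consecutive mirrors. Insert this in (\ref{var}) at $k=k_l$. The terms containing $B_\pm$ oscillate with frequency $2k_j$ or $2(k_j+k_l)$, so repeated integration by parts shows that they are negligible. Hence, at $z=0$ and up to a negligible error,
\begin{equation}\label{jac}
\frac{\partial f(k_l)}{\partial z_j}=\gamma_l\,\mathsf A_{lj},\qquad \mathsf A_{lj}=\frac1\ell\int\chi\,e_+(x,k_l)^2\,e_-(x,k_j)^2\,dx ,
\end{equation}
where $\gamma_l=(-1)^ls(k_l)\Omega(k_l)/(2k_l)$. The numbers $\gamma_l$ are real, and $\gamma_l^{\pm1}$ are tempered. In the PT-symmetric case $\mathsf A$ is real, as the substitution $x\to1-x$ shows.

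If $|l-j|>M^{1/4}$, integration by parts shows that $\mathsf A_{lj}$ is negligible. If $|l-j|\le M^{1/4}$, then (\ref{tau}) gives
\[
\mathsf A_{lj}=\frac1\ell\int\chi\,e^{2\pi i(l-j)(x-1/2)/\ell}\,dx+O(M^{-1/2}).
\]
Parseval's identity on $[x_0,1-x_0]$ now yields $\sum_{l,j}|\mathsf A_{lj}-\delta_{lj}|^2\le\epsilon N$. So at most $4\epsilon N$ singular values of $\mathsf A-I$ exceed $1/2$. Consequently there is an $N\times N'$ matrix $\mathsf S$ with orthonormal columns and $N'\ge(1-4\epsilon)N$, such that $|\mathsf{AS}t|\ge|t|/2$ for all $t$. It is real if $\mathsf A$ is real.

Choose $N'$ rows of $\mathsf{AS}$ whose determinant has the largest modulus. Call their index set $\mathcal L'$ and their matrix $\mathsf B$. By Cramer's rule, every row of $\mathsf{AS}$ is a combination of these rows with coefficients of modulus at most $1$. Hence $|\mathsf{AS}t|\le N|\mathsf Bt|$, and $\|\mathsf B^{-1}\|\le2N$. (This is an elementary form of restricted invertibility [19].) From now on $z=\mathsf St$.

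In the general case, define
\[
\mathcal F(t)=\big(f(k_l;V)\big)_{l\in\mathcal L'},\qquad t\in\mathbb C^{N'}.
\]
By (\ref{jac}), its derivative at the origin has a tempered inverse. In the PT-symmetric case, define instead
\[
\mathcal F(t,\Delta)=\big(f(k_l+\Delta_l;V)\big)_{l\in\mathcal L'},\qquad (t,\Delta)\in\mathbb R^{N'}\times\mathbb R^{N'}.
\]
On $[k_l-1,k_l+1]$ the difference $f(k;V_1)-f_0(k)$ is negligible. On the middle half of this interval its second derivative is tempered, by Cauchy's estimate. Taylor's formula then shows that its first derivative at $k_l$ is negligible. So, up to a negligible error, the derivative of $\mathcal F$ at the origin is
\[
(t,\Delta)\mapsto\big(f_0'(k_l)\Delta_l+\gamma_l(\mathsf Bt)_l\big)_{l\in\mathcal L'} .
\]
By (\ref{slope}), the imaginary part determines $\Delta$, and the real part then determines $t$. The inverse is again tempered.

In both cases there is thus a constant $C$, independent of $J$, with two properties. The derivative satisfies $\|\mathcal F'(0)^{-1}\|\le M^C$. Also, $\|\mathcal F''\|\le M^C$ on the ball of radius $M^{-C}$, by Cauchy's estimates, since $f$ is tempered and holomorphic in $k$ and $z$. Fix $n$ much larger than $C$, and then fix $J$ so that $|\mathcal F(0)|\le M^{-n}$. The map $\mathrm{id}-\mathcal F'(0)^{-1}\mathcal F$ is a contraction of the ball of radius $2M^{C-n}$ into itself. Its fixed point is a zero of $\mathcal F$.

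For $n$ large enough, the resulting potential satisfies
\[
\|V\|_p\le(1-\epsilon)M+O(M^{1-\epsilon})+o(1)\le M .
\]
It has at least $(1-4\epsilon)N$ distinct positive zeros of $a$, at the points $k_l$ or $k_l+\Delta_l$. Letting $M\to\infty$ and then $\epsilon\to0$ in (\ref{n1}) completes the proof of (\ref{main}). Doing the same in (\ref{n2}), and then letting $m_0\to\infty$, completes the proof of (\ref{pt}).

\bigskip
Three consequences follow. First, the least value of $L^2\sup|V|$ that permits $N$ spectral singularities is asymptotic to $\pi N\log N$. Second, in the general case of part 9 we may solve at the points $k_l+iM^{-n}$ in place of $k_l$. So (\ref{main}) is also the sharp law for the number of eigenvalues alone. Third, PT-symmetry lowers the maximum. For bounded potentials, the largest value of $N_++N_-$ under this symmetry is asymptotically between $71\%$ and $75\%$ of the unrestricted one.

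Table I compares the present counts with the earlier ones.

Two questions remain open. We have not determined the exact constant in (\ref{pt}). The density of zeros built in part 8 matches the upper bound of part 4 only near the wavenumbers $k=K/m$. The endpoint $p=1$ also needs a different law. The $L^1$ ball contains every $L^p$ ball of the same radius, and the constant in (\ref{main}) diverges as $p\downarrow1$. The maximal number of SS for $p=1$ therefore grows faster than $M/\log M$, while by [9] it is $O(M)$.

\section*{References}
\begin{enumerate}
\item A. Mostafazadeh 2009, Phys. Rev. Lett. {\bf 102} 220402.
\item Y. D. Chong, L. Ge, H. Cao and A. D. Stone 2010, Phys. Rev. Lett. {\bf 105} 053901.\\
S. Longhi 2010, Phys. Rev. A {\bf 82} 031801.
\item C. M. Bender and S. Boettcher 1998, Phys. Rev. Lett. {\bf 80} 5243.
\item Z. Ahmed 2012, J. Phys. A: Math. Theor. {\bf 45} 032004; arXiv:1110.4485.
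\item A. Mostafazadeh 2014, \emph{Generalized unitarity and reciprocity relations for PT-symmetric scattering potentials}, arXiv:1405.4212.
\item V. V. Konotop, E. Lakshtanov and B. Vainberg 2018, \emph{Designing lasing and perfectly absorbing potentials}, arXiv:1812.05499.
\item V. V. Konotop and D. A. Zezyulin 2020, \emph{Construction of potentials with multiple spectral singularities}, arXiv:2005.01383.
\item R. L. Frank, A. Laptev and O. Safronov 2016, \emph{On the number of eigenvalues of Schr\"odinger operators with complex potentials}, arXiv:1601.03122.
\item E. Korotyaev 2019, \emph{1D Schr\"odinger operators with complex potentials}, arXiv:1909.08454.
\item A. Stepanenko 2020, \emph{Bounds for Schr\"odinger operators on the half-line perturbed by dissipative barriers}, arXiv:2010.05663.
\item J.-C. Cuenin 2021, \emph{Schr\"odinger operators with complex sparse potentials}, arXiv:2102.12706.
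\item M. Christ and A. Kiselev 2001, J. Funct. Anal. {\bf 179} 409.
\item A. Selberg 1946, Arch. Math. Naturvid. {\bf 48} 89.
\item N. Fr\"oman and P. O. Fr\"oman 1996, \emph{Phase-Integral Method} (Springer, New York).
\item S. A. R. Horsley, M. Artoni and G. C. La Rocca 2015, Nature Photon. {\bf 9} 436.
\item A. Mostafazadeh 2014, \emph{Unidirectionally invisible potentials as local building blocks of all scattering potentials}, arXiv:1407.1760.
\item W. Rudin 1959, Proc. Amer. Math. Soc. {\bf 10} 855.
\item R. M. Miura 1968, J. Math. Phys. {\bf 9} 1202.
\item J. Bourgain and L. Tzafriri 1987, Israel J. Math. {\bf 57} 137.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Potentials & Quantity & Result \\
\hline
$\{1\}$ Complex Scarf II [4] & SS & two (one if PT-symmetric) \\
\hline
$\{2\}$ Designed potentials [6,7] & SS & several, with no law for the strength \\
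\hline
$\{3\}$ $\|V\|_1\le M$ [9] & SS and eigenvalues & $O(M)$ \\
\hline
$\{4\}$ Imaginary barrier [10,11] & eigenvalues & of order $K$ \\
\hline
$\{5\}$ $\|V\|_p\le M$, $2\le p\le\infty$ & $\sup(N_++N_-)$ & $\sim K/\pi$ \\
\hline
$\{6\}$ $\|V\|_p\le M$, $1<p<2$ & $\sup(N_++N_-)$ & $\sim p'K/(2\pi)$ \\
\hline
$\{7\}$ PT-symmetric, $|V|\le M$ & $\sup N_+=\sup N_-$ & $(2-\pi^2/6)K/\pi$ to $3K/(8\pi)$ \\
\hline
\end{tabular}
\caption{Counts of spectral singularities and eigenvalues, with $K=M/\log M$. Rows $\{3\}$--$\{7\}$ refer to unit range and large $M$. Rows $\{5\}$--$\{7\}$ are proved here.}
\end{table}

\end{document}
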